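\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Antipode and higher correlation inequalities]{The antipode in the Hopf monoid of permutations and higher correlation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sahi conjectured an extension of the FKG inequality to any number of increasing functions. We view his expression as a character value of the antipode in the Hopf monoid of permutations, and we give a formula for it that has no cancellation when the moments of the functions form a totally balanced game. This proves the conjecture for every FKG measure when all but two of the functions are log-supermodular, and for several families of events in arbitrary dimension. We do not prove the conjecture in full.
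\end{abstract}

\maketitle

\section{Introduction}

The FKG inequality \cite{FKG} says that two increasing functions on a finite distributive lattice are positively correlated under any log-supermodular probability measure (an \emph{FKG measure}). Write $\av{f}$ for the expectation of $f$. In 2008, Sahi \cite{S} considered the multilinear forms
\begin{equation}\label{eq:En}
E_n(f_1,\ldots,f_n)=\sum_{\sigma\in\fkS_n}(-1)^{|\cyc(\sigma)|-1}\prod_{C\in\cyc(\sigma)}\Big\langle\prod_{i\in C}f_i\Big\rangle,
\end{equation}
where $\cyc(\sigma)$ is the set of cycles of $\sigma$, viewed as subsets. Thus $E_2$ is the covariance, and
$$E_3(f,g,h)=2\av{fgh}-\av{fg}\av{h}-\av{fh}\av{g}-\av{gh}\av{f}+\av{f}\av{g}\av{h}.$$
He conjectured that $E_n(f_1,\ldots,f_n)\geq0$ for every $n$, every FKG measure, and all nonnegative increasing functions $f_i$.

Sahi proved this under two further hypotheses: the measure is a product measure on a Boolean lattice, and the $f_i$ are \emph{cumulations}, that is, nonnegative combinations of indicators of principal filters. Lieb and Sahi \cite{LS} proved it for Lebesgue measure, for all increasing functions on the unit square and for boxes in higher dimension. Gladkov \cite{G} found a related inequality that covers a special case of $n=3$. Proofs of more general statements have been proposed by Richards \cite{R} (for $n\le5$) and by Blinovsky \cite{Bl}, but the later papers \cite{K,LS} treat the conjecture as open, and Kahn \cite{K} stresses that this is so even for $n=3$ and product measures. As far as we know, it is still open.

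Our approach has a parallel in the work of Baker-Jarvis, Bergeron and Thiem \cite{BBT} on supercharacters. They remove the cancellation from an antipode by computing in a Hopf monoid, where the points still carry their labels, and they use a projection onto primitive elements that depends on a marked point. The form $E_n$ is also the value of an antipode. Because the labels are kept, we may compare it on each subset of $\{1,\ldots,n\}$ with a different reference character. The marked projection then gives a formula whose terms are all nonnegative, provided that the reference characters come from \emph{cores}, in the sense of cooperative games. The problem becomes that of finding cores.

Sections~\ref{sec:hopf} and~\ref{sec:antipode} derive this formula. Section~\ref{sec:lsm} removes the first of Sahi's two hypotheses altogether: the inequality holds for cumulations, and more generally for increasing log-supermodular functions, under \emph{every} FKG measure. The same theorem covers products of arbitrary increasing functions of two variables along the edges of a bipartite graph, so it contains the results of \cite{S} and \cite{LS} quoted above. In Section~\ref{sec:two} we allow two of the functions to be arbitrary, each repeated any number of times. This gives an inequality for all $n$ and all FKG measures whose case $n=2$ is the full FKG inequality. Section~\ref{sec:paths} treats events defined by paths in a tree and disconnection events in percolation. It ends with three events for which no core exists, so the general conjecture is beyond our criterion.

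\section{Preliminaries}

All lattices are finite and distributive, and all functions on them are real and nonnegative. Let $[n]=\{1,\ldots,n\}$, and write $f_B=\prod_{i\in B}f_i$.

\subsection{Order statistics}
A function $\varphi$ on a lattice $L$ is \emph{log-supermodular} if
$$\varphi(x)\varphi(y)\leq\varphi(x\vee y)\varphi(x\wedge y)\qquad\text{for all $x,y\in L$.}$$
Products of such functions are again log-supermodular. The FKG inequality reads $\av{fg}\geq\av{f}\av{g}$ for $f$ and $g$ increasing.

The \emph{order statistics} of a list $x^1,\ldots,x^N$ in $L$ are
$$x^{(s)}=\bigvee_{|R|=s}\ \bigwedge_{r\in R}x^r,\qquad 1\leq s\leq N.$$
If we embed $L$ in a lattice of sets, then $x^{(s)}$ consists of the points that lie in at least $s$ of the $x^r$. Hence the $s$th order statistic of a sublist is at most $x^{(s)}$. Moreover, bubble sort produces the order statistics by repeatedly replacing two entries with their join and their meet. Therefore
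\begin{equation}\label{eq:sort}
\prod_{r=1}^N\varphi(x^r)\leq\prod_{s=1}^N\varphi(x^{(s)})\qquad\text{for $\varphi$ log-supermodular.}
\end{equation}
We will use the following extension of the four functions theorem.

\begin{theorem}[Rinott--Saks \cite{RS}, Aharoni--Keich \cite{AK}]\label{thm:RS}
Let $\alpha_r,\beta_r$, for $r\in[N]$, be functions on $L$ such that $\prod_r\alpha_r(x^r)\leq\prod_r\beta_r(x^{(r)})$ for all $x^1,\ldots,x^N\in L$. Then
$$\prod_{r=1}^N\sum_{x\in L}\alpha_r(x)\leq\prod_{r=1}^N\sum_{x\in L}\beta_r(x).$$
\end{theorem}

\subsection{Cores}
A \emph{set function} $a$ assigns a real number $a(B)$ to each nonempty $B\subseteq[n]$. The \emph{moment function} of $f_1,\ldots,f_n$ is $a(B)=\av{f_B}$.

The support of an FKG measure is closed under joins, so it has a largest element. If an increasing $f_i$ vanishes there, then it vanishes on the support and $E_n=0$. Otherwise every moment is positive. We therefore assume from now on that moment functions are positive.

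Let $a$ be a positive set function and $\emptyset\neq K\subseteq[n]$. A \emph{core vector} of $a$ on $K$ is a vector $\omega\in\RR_{>0}^K$ such that, with $\omega(B)=\prod_{i\in B}\omega_i$,
$$a(K)=\omega(K)\qquad\text{and}\qquad a(B)\leq\omega(B)\quad\text{for all $\emptyset\neq B\subseteq K$.}$$
We say that $a$ is \emph{totally balanced} if it has a core vector on every $K$. These are the usual notions for the cooperative game $\log a$. An \emph{$m$-cover} of $K$ is a list $B_1,\ldots,B_N$ of nonempty subsets of $K$ in which each element occurs exactly $m\geq1$ times. Note that $N\geq m$.

\begin{lemma}[Bondareva \cite{Bo}, Shapley \cite{Sh1,Sh2}]\label{lem:core}
Let $a$ be a positive set function.
\begin{enumerate}
\item It has a core vector on $K$ if and only if $\prod_ra(B_r)\leq a(K)^m$ for every $m$ and every $m$-cover of $K$.
\item If $a$, extended by $a(\emptyset)=1$, is log-supermodular, then it is totally balanced.
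\end{enumerate}
\end{lemma}

\begin{proof}
(1) Minimize $\sum_{i\in K}x_i$ subject to $\sum_{i\in B}x_i\geq\log a(B)$ for all $B$. A core vector exists exactly when the minimum is $\log a(K)$. The dual program maximizes $\sum_B\lambda_B\log a(B)$ over all $\lambda\geq0$ with $\sum_{B\ni i}\lambda_B=1$ for each $i$. Its vertices are rational, and clearing denominators turns them into $m$-covers.

(2) Let $\omega_i=a(K\cap[i])/a(K\cap[i-1])$ for $i\in K$. For $i\in B\subseteq K$ we have $a(B\cap[i])/a(B\cap[i-1])\leq\omega_i$, with equality if $B=K$. Multiply over $i\in B$.
\end{proof}

\section{The Hopf monoid of permutations}\label{sec:hopf}

We refer to \cite{AM} for Hopf monoids in species. For a finite set $K$, let $\mathbf{P}[K]$ be the real vector space with basis the permutations $\fkS_K$ of $K$. For $K=I\sqcup J$, the product and the coproduct are
$$m_{I,J}(\sigma\otimes\tau)=\sigma\cup\tau,\qquad
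\Delta_{I,J}(\sigma)=\begin{cases}\sigma|_I\otimes\sigma|_J&\text{if $\sigma(I)=I$,}\\0&\text{otherwise.}\end{cases}$$
This is the free commutative monoid on cycles, and each cycle is primitive. Takeuchi's formula for the antipode $S$, and the projection onto primitives of \cite[Section 7]{BBT}, are
$$S=\sum_{J=(J_1,\ldots,J_\ell)}(-1)^\ell m_J\circ\Delta_J,\qquad
\Psi_{(k,K)}=\sum_{\substack{J=(J_1,\ldots,J_\ell)\\k\in J_1}}(-1)^{\ell-1}m_J\circ\Delta_J.$$
Here $J$ runs over the set compositions of $K$, and $k\in K$ is a marked point. The operator $\Psi_{(k,K)}$ is an analogue of the Dynkin idempotent.

Let $h_K=\sum_{\sigma\in\fkS_K}\sigma$, with $h_\emptyset=1$.

\begin{lemma}\label{lem:hopf}
Let $k\in K$ and $\sigma\in\fkS_K$. Then $S(\sigma)=(-1)^{|\cyc(\sigma)|}\sigma$, and $\Psi_{(k,K)}(\sigma)$ is $\sigma$ if $\sigma$ has one cycle and $0$ otherwise. Consequently,
\begin{equation}\label{eq:marked}
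S(h_K)=-\sum_{k\in B\subseteq K}\Psi_{(k,B)}(h_B)\cdot S(h_{K\setminus B}).
\end{equation}
\end{lemma}

\begin{proof}
The antipode is multiplicative, as $\mathbf{P}$ is commutative, and it negates primitives. This gives $S(\sigma)$. Grouping the compositions by their first block gives
$$\Psi_{(k,K)}=\sum_{k\in B\subseteq K}m_{B,K\setminus B}\circ(\Id\otimes S)\circ\Delta_{B,K\setminus B}.$$
Hence $\Psi_{(k,K)}(\sigma)=\sum_{\mathcal{A}}(-1)^{|\mathcal{A}|}\sigma$, where $\mathcal{A}$ runs over the sets of cycles of $\sigma$ that avoid $k$. This sum vanishes unless every cycle contains $k$. Finally, (\ref{eq:marked}) follows by separating from each permutation the cycle through $k$.
\end{proof}

A set function $a$ gives linear forms on the spaces $\mathbf{P}[K]$, for $K\subseteq[n]$, by
$$\zeta_a(\sigma)=\prod_{C\in\cyc(\sigma)}a(C).$$
They are multiplicative, and we call $\zeta_a$ the \emph{character} of $a$. We have $\zeta_a\circ S=\zeta_{-a}$, and expanding the product over cycles gives
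\begin{equation}\label{eq:conv}
\zeta_{a+b}(h_K)=\sum_{I\sqcup J=K}\zeta_a(h_I)\,\zeta_b(h_J).
\end{equation}
For $K\neq\emptyset$, define
$$E_a(K)=-\zeta_a\big(S(h_K)\big).$$
If $a$ is the moment function of $f_1,\ldots,f_n$, then $E_a([n])$ is Sahi's form (\ref{eq:En}).

\begin{remark}
Forgetting the labels gives the generating series used in \cite{S}. By the exponential formula,
\begin{equation}\label{eq:series}
1-\exp\big\langle\log(1-F)\big\rangle=\sum_{n\geq1}\frac{E_n(F,\ldots,F)}{n!}
\end{equation}
for $F=\sum_it_if_i$, where the $t_i$ are formal variables. The argument below uses a different reference character for each $K$, which is why we keep the labels.
\end{remark}

\section{Antipode and cores}\label{sec:antipode}

A vector $\omega\in\RR^K$ defines the set function $\omega(B)=\prod_{i\in B}\omega_i$ on the subsets of $K$. There are $(|B|-1)!$ cycles on $B$, and equally many permutations of $B\setminus\{k\}$. Thus the character of $\omega$ has the special property
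\begin{equation}\label{eq:modular}
\zeta_\omega\big(\Psi_{(k,B)}(h_B)\big)=(|B|-1)!\,\omega(B)=\omega_k\,\zeta_\omega(h_{B\setminus\{k\}}).
\end{equation}
This lets us express $E_a$ through the differences $\omega-a$.

\begin{theorem}\label{thm:identity}
Let $a$ be a set function, $k\in K\subseteq[n]$ and $\omega\in\RR^K$. With $d=\omega-a$,
$$E_a(K)=\omega_k\,\zeta_d(h_{K\setminus\{k\}})+\sum_{k\in B\subsetneq K}(|B|-1)!\,d(B)\,E_a(K\setminus B)-(|K|-1)!\,d(K).$$
\end{theorem}

\begin{proof}
Applying $-\zeta_a$ to (\ref{eq:marked}) gives
$$E_a(K)=\sum_{k\in B\subseteq K}(|B|-1)!\,a(B)\,\zeta_{-a}(h_{K\setminus B}).$$
Replace $a(B)$ by $\omega(B)-d(B)$. By (\ref{eq:modular}) and (\ref{eq:conv}), the terms with $\omega(B)$ add up to
$$\omega_k\sum_{k\in B\subseteq K}\zeta_\omega(h_{B\setminus\{k\}})\,\zeta_{-a}(h_{K\setminus B})=\omega_k\,\zeta_d(h_{K\setminus\{k\}}).$$
In the terms with $d(B)$, the factor $\zeta_{-a}(h_{K\setminus B})$ is $1$ if $B=K$, and is $-E_a(K\setminus B)$ otherwise.
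\end{proof}

If $\omega$ is a core vector, then $d\geq0$ and $d(K)=0$, so the only term with a minus sign disappears. Applying the theorem repeatedly, always with $k=\min K$, we obtain the following.

\begin{corollary}\label{cor:main}
Let $a$ be totally balanced. For each $K$ choose a core vector $\omega^K$, and let $d^K=\omega^K-a$. Then
$$E_a([n])=\sum_{(B_1,\ldots,B_\ell)}\omega^{B_\ell}_{k}\,\zeta_{d^{B_\ell}}(h_{B_\ell\setminus\{k\}})\prod_{j=1}^{\ell-1}(|B_j|-1)!\,d^{B_j\cup\cdots\cup B_\ell}(B_j),$$
where the sum is over the set compositions of $[n]$ with $\min B_1<\cdots<\min B_\ell$, and $k=\min B_\ell$. Every term is nonnegative. In particular, $E_a([n])\geq0$.
\end{corollary}

\begin{example}
Take nested events with probabilities $0<a_1\leq\cdots\leq a_n$, so that $a(B)=a_{\min B}$. Then $(a_1,1,\ldots,1)$ is a core vector on $[n]$, and $d(B)=0$ whenever $1\in B$. Only the first term in Theorem~\ref{thm:identity} remains. Building the permutations of $\{2,\ldots,n\}$ one element at a time, we recover the known formula (see \cite{LS})
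$$E_a([n])=a_1(1-a_2)(2-a_3)\cdots(n-1-a_n).$$
\end{example}

\section{Log-supermodular functions}\label{sec:lsm}

To use Lemma~\ref{lem:core}~(1), we must turn $N$ samples, which together satisfy each condition $m$ times, into $m$ samples that satisfy all the conditions. We first show that independent factors may be sorted in different orders.

Let $L=L_1\times\cdots\times L_p$, with the product of FKG measures $\mu_1,\ldots,\mu_p$. A map $T=(T_1,\ldots,T_N)\colon L^N\to L^N$ is a \emph{rearrangement} if, for each $j$, the $j$th components of the output are the order statistics of the $j$th components of the input, listed in an order that depends only on the components $1,\ldots,j-1$ of the input.

\begin{lemma}\label{lem:rearr}
Let $T$ be a rearrangement, and suppose that
$$\prod_{r=1}^N\alpha_r(x^r)\leq\prod_{r=1}^N\beta_r\big(T_r(x^1,\ldots,x^N)\big)\qquad\text{for all $x^1,\ldots,x^N\in L$.}$$
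Then $\prod_r\av{\alpha_r}\leq\prod_r\av{\beta_r}$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Write $x^r=(\bar x^r,y^r)$ with $y^r\in L_p$, and fix $\bar x^1,\ldots,\bar x^N$. The $r$th output has the form $(\bar z^r,y^{(\pi(r))})$, where $\bar z^r$ and the permutation $\pi$ do not depend on the $y$'s. By the hypothesis and (\ref{eq:sort}) for $\mu_p$, the functions
$$\alpha'_r(y)=\mu_p(y)\,\alpha_r(\bar x^r,y),\qquad\beta'_{\pi(r)}(y)=\mu_p(y)\,\beta_r(\bar z^r,y)$$
satisfy the hypothesis of Theorem~\ref{thm:RS}. Hence $\prod_r\bar\alpha_r(\bar x^r)\leq\prod_r\bar\beta_r(\bar z^r)$, where $\bar\alpha_r$ and $\bar\beta_r$ are the averages over $L_p$. The map $(\bar x^r)_r\mapsto(\bar z^r)_r$ is a rearrangement for the first $p-1$ factors, so the induction hypothesis applies.
\end{proof}

We write $L^{\mathrm{op}}$ for the lattice $L$ with its order reversed.

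\begin{theorem}\label{thm:twisted}
Give $L_1\times L_2$ the product of two FKG measures. Let $f_1,\ldots,f_n$ be increasing on $L_1\times L_2$ and log-supermodular on $L_1\times L_2^{\mathrm{op}}$. Then their moment function is totally balanced, and $E_n(f_1,\ldots,f_n)\geq0$.
\end{theorem}

\begin{proof}
Let $B_1,\ldots,B_N$ be an $m$-cover of $K$, and let $(x^r,y^r)\in L_1\times L_2$ for $r\in[N]$. Fix $i\in K$ and let $R=\{r\mid i\in B_r\}$, so that $|R|=m$. Write $x_R^{(s)}$ and $y_R^{(s)}$ for the order statistics of the sublists indexed by $R$. In $L_1\times L_2^{\mathrm{op}}$, the $s$th order statistic of the points $(x^r,y^r)$ with $r\in R$ is $(x_R^{(s)},y_R^{(m+1-s)})$. By (\ref{eq:sort}), and then because $f_i$ is increasing,
$$\prod_{r\in R}f_i(x^r,y^r)\leq\prod_{s=1}^mf_i\big(x_R^{(s)},y_R^{(m+1-s)}\big)\leq\prod_{s=1}^mf_i\big(x^{(s)},y^{(m+1-s)}\big).$$
The points on the right do not depend on $i$. Multiplying over $i\in K$ gives
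$$\prod_{r=1}^Nf_{B_r}(x^r,y^r)\leq\prod_{s=1}^mf_K\big(x^{(s)},y^{(m+1-s)}\big).$$
Now use the rearrangement that lists the $x^{(s)}$ in their natural order and reverses the first $m$ of the $y^{(s)}$. Take $\alpha_r=f_{B_r}$, and take $\beta_s=f_K$ for $s\leq m$ and $\beta_s=1$ for $s>m$. Lemma~\ref{lem:rearr} gives $\prod_r\av{f_{B_r}}\leq\av{f_K}^m$. The theorem follows from Lemma~\ref{lem:core}~(1) and Corollary~\ref{cor:main}.
\end{proof}

Since $E_n$ is multilinear, the inequality passes to nonnegative combinations.

\begin{corollary}\label{cor:lsm}
We have $E_n(f_1,\ldots,f_n)\geq0$ in each of the following cases.
\begin{enumerate}
\item The measure is any FKG measure, and each $f_i$ is a nonnegative combination of increasing log-supermodular functions. In particular, the $f_i$ may be any cumulations.
\item The measure is a product measure on a product of chains, the coordinates are the vertices of a bipartite graph, and each $f_i$ is a product of increasing functions that depend on one coordinate or on the two ends of an edge.
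\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $L_2$ be a point. The indicator of a principal filter is increasing and log-supermodular.

For (2), let $L_1$ and $L_2$ collect the coordinates on the two sides of the graph. An increasing function is a nonnegative combination of indicators of up-sets, so we may assume that each factor is such an indicator. A function on one chain is log-supermodular for either order. If an up-set of a product of two chains contains $(x,y)$ and $(x',y')$, then it contains $(x\vee x',y\wedge y')$ and $(x\wedge x',y\vee y')$, since each of these lies above one of the given points. Thus every factor is log-supermodular on $L_1\times L_2^{\mathrm{op}}$.
\end{proof}

\begin{remark}
Part (2) extends to bounded functions on a unit cube by approximation with step functions. A single edge gives the theorem of Lieb and Sahi for the square, and a graph without edges gives their theorem for boxes. A path on three vertices already gives a further case, namely all functions of the form $g_i(x,y)\,g_i'(y,z)$ with $g_i$ and $g_i'$ increasing.
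\end{remark}

\section{Two arbitrary functions}\label{sec:two}

For two increasing functions, the existence of a core vector is the FKG inequality itself. We now combine this core vector with those of the previous section.

\begin{theorem}\label{thm:two}
Let $\mu$ be an FKG measure on $L$, and let $u$ and $v$ be arbitrary increasing functions on $L$. Suppose that
$$f_i=\varphi_i(u)\,\psi_i(v)\,g_i\qquad\text{for $i\in[n]$,}$$
where $\varphi_i,\psi_i\colon\RR\to\RR_{\geq0}$ are nondecreasing, and $g_i$ is increasing and log-supermodular. Then $E_n(f_1,\ldots,f_n)\geq0$.
\end{theorem}

\begin{proof}
By multilinearity, we may assume that $\varphi_i(u)$ is the indicator of a set $U_i=\{u\geq s_i\}$ and that $\psi_i(v)$ is the indicator of a set $V_i=\{v\geq t_i\}$. The $U_i$ are nested up-sets, and so are the $V_i$. Let $a$ be the moment function of the $f_i$, and fix $K$. By Corollary~\ref{cor:main}, it is enough to find a core vector of $a$ on $K$.

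By Theorem~\ref{thm:twisted}, the set function $B\mapsto\av{g_B}$ has a core vector $\eta$ on $K$. For $B\subseteq K$, let $\nu_B=g_B\,\mu/\av{g_B}$, which is an FKG measure, and let $\nu=\nu_K$. Put $W_B=\bigcap_{i\in B}(U_i\cap V_i)$. The FKG inequality for $\nu_B$, applied to the indicator of $W_B$ and to $g_{K\setminus B}$, gives $\nu_B(W_B)\leq\nu(W_B)$. Hence
\begin{equation}\label{eq:two}
a(B)=\av{g_B}\,\nu_B(W_B)\leq\eta(B)\,\nu(W_B),
\end{equation}
with equality for $B=K$.

Choose $p,q\in K$ such that $U_p$ is the smallest of the $U_i$ with $i\in K$, and $V_q$ is the smallest of the $V_i$ with $i\in K$. Then $W_K=U_p\cap V_q$, which has positive measure because $a(K)>0$. Let
$$\alpha=\nu(U_p),\qquad\beta=\nu(U_p\cap V_q)/\nu(U_p).$$
The FKG inequality for $\nu$ gives $\beta\geq\nu(V_q)$. Therefore
$$\nu(W_B)\leq\begin{cases}\alpha\beta&\text{if $p,q\in B$,}\\ \alpha&\text{if $p\in B$, $q\notin B$,}\\ \beta&\text{if $p\notin B$, $q\in B$,}\\ 1&\text{if $p,q\notin B$,}\end{cases}$$
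with equality for $B=K$. Obtain $\omega$ from $\eta$ by multiplying the entry at $p$ by $\alpha$ and the entry at $q$ by $\beta$. (If $p=q$, this entry receives both factors.) By (\ref{eq:two}), $\omega$ is a core vector of $a$ on $K$.
\end{proof}

In terms of the series (\ref{eq:series}), we obtain the following.

\begin{corollary}\label{cor:two}
Let $\mu$ be an FKG measure and let $u,v$ be increasing. Let $g_1,\ldots,g_r$ be cumulations, or any nonnegative combinations of increasing log-supermodular functions. Then all the coefficients of the power series
$$1-\prod_{x\in L}\Big(1-s\,u(x)-t\,v(x)-\sum_{j=1}^rt_j\,g_j(x)\Big)^{\mu(x)}$$
in $s,t,t_1,\ldots,t_r$ are nonnegative.
\end{corollary}

For example, the coefficient of $st$ is the covariance of $u$ and $v$. The coefficient of $st\,t_1$ shows that $E_3\geq0$ for every FKG measure as soon as one of the three increasing functions is log-supermodular.

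\section{Paths and percolation}\label{sec:paths}

The rearrangement in Theorem~\ref{thm:twisted} was fixed in advance. By letting it depend on the earlier coordinates, we can allow unions of many elementary events.

Let $\Gamma$ be a finite tree whose edges are oriented arbitrarily. Give the edges independent values $x_e\in\{0,1\}$. For a nonempty directed path $P$, let $C_P$ be the event that $x_e=1$ for some edge $e$ of $P$. A \emph{path event} is an intersection of events $C_P$.

\begin{theorem}\label{thm:paths}
If $f_1,\ldots,f_n$ are indicators of path events of $\Gamma$, then their moment function is totally balanced, and $E_n(f_1,\ldots,f_n)\geq0$.
\end{theorem}

\begin{proof}
Choose a root, and order the edges by their distance from it. Let $B_1,\ldots,B_N$ be an $m$-cover of $K$. Given $x^1,\ldots,x^N$, set
$$c_e=\min\big(m,\ \#\{r\mid x^r_e=1\}\big).$$
Let $z$ be the function on the vertices that vanishes at the root and satisfies $z(w')-z(w)=c_e$ for each edge $e\colon w\to w'$.

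We define a rearrangement $T$, indexing its first $m$ outputs by the integers modulo $m$. Consider an edge $e\colon w\to w'$ and $1\leq s\leq m$. If $w$ is nearer to the root than $w'$, put $x_e^{(s)}$ in output $z(w)+s$. Otherwise, put it in output $z(w')+1-s$. For $s>m$, put $x_e^{(s)}$ in output $s$. The value of $z$ that is used depends only on earlier edges, so $T$ is a rearrangement. In both cases, the first $m$ outputs have a $1$ at $e$ exactly at the residues of
$$z(w)+1,\ z(w)+2,\ \ldots,\ z(w').$$

Suppose that $f_{B_r}(x^r)=1$ for all $r$. Let $C_P$ be one of the events that define some $f_i$ with $i\in K$. At least $m$ of the $x^r$ lie in $C_P$, so $\sum_{e\in P}c_e\geq m$. As $P$ is directed, the intervals attached to its edges are consecutive, and together they meet every residue. Hence each of the first $m$ outputs lies in $C_P$. This proves that
$$\prod_{r=1}^Nf_{B_r}(x^r)\leq\prod_{s=1}^mf_K\big(T_s(x^1,\ldots,x^N)\big).$$
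We conclude as in Theorem~\ref{thm:twisted}.
\end{proof}

For example, when $\Gamma$ is itself a directed path, a path event says that a random subset of $[p]$ meets every interval in a given family of intervals.

Next, consider bond percolation on an arbitrary finite graph, where the edges are open independently with probabilities in $(0,1)$. Fix a vertex $o$. For a set $X$ of vertices not containing $o$, let $R_X$ be the event that no open path joins $o$ to $X$. This event is increasing in the set of closed edges.

\begin{corollary}
If $f_i$ is the indicator of $R_{X_i}$ for $i\in[n]$, then $E_n(f_1,\ldots,f_n)\geq0$.
\end{corollary}

\begin{proof}
Van den Berg and Kahn \cite{BK} proved that
$$\Pr(R_X)\Pr(R_Y)\leq\Pr(R_{X\cup Y})\Pr(R_{X\cap Y}).$$
The moment function is $a(B)=\Pr(R_{X_B})$, where $X_B=\bigcup_{i\in B}X_i$. Since $X_B\cap X_C\supseteq X_{B\cap C}$, it is log-supermodular. Apply Lemma~\ref{lem:core}~(2) and Corollary~\ref{cor:main}.
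\end{proof}

\begin{remark}
Increasing events need not have a totally balanced moment function. Let $x,y,z\in\{0,1\}$ be independent, each equal to $1$ with probability $p$, and take
$$f_1=x\vee y,\qquad f_2=x\vee z,\qquad f_3=y\vee z.$$
Each product of two of these has expectation at least $p$, while $\av{f_1f_2f_3}\leq3p^2$. For $0<p<1/9$, the $2$-cover by the three pairs violates Lemma~\ref{lem:core}~(1). Sahi's inequality does hold here, since $E_3=p^3(1-p)^3$. Thus odd cycles are a real obstruction to the method of Corollary~\ref{cor:lsm}~(2), and a proof of the whole conjecture will need more than a core vector for each set.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{AK} R. Aharoni and U. Keich, A generalization of the Ahlswede--Daykin inequality, \emph{Discrete Math.} 152 (1996), 1--12.

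\bibitem{BBT} D. Baker-Jarvis, N. Bergeron and N. Thiem, Antipode and primitive elements in the Hopf monoid of super characters, arXiv preprint, 2013.

\bibitem{BK} J. van den Berg and J. Kahn, A correlation inequality for connection events in percolation, \emph{Ann. Probab.} 29 (2001), 123--126.

\bibitem{Bl} V. Blinovsky, Correlation inequality for formal series, arXiv preprint, 2013.

\bibitem{Bo} O. N. Bondareva, Some applications of linear programming methods to the theory of cooperative games, \emph{Problemy Kibernet.} 10 (1963), 119--139.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{G} N. Gladkov, A strong FKG inequality for multiple events, \emph{Bull. Lond. Math. Soc.} 56 (2024).

\bibitem{K} J. Kahn, A note on positive association, arXiv preprint, 2022.

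\bibitem{LS} E. H. Lieb and S. Sahi, On the extension of the FKG inequality to $n$ functions, \emph{J. Math. Phys.} 63 (2022), 043301.

\bibitem{R} D. St. P. Richards, Algebraic methods toward higher-order probability inequalities, II, \emph{Ann. Probab.} 32 (2004), 1509--1544.

\bibitem{RS} Y. Rinott and M. Saks, Correlation inequalities and a conjecture for permanents, \emph{Combinatorica} 13 (1993), 269--277.

\bibitem{S} S. Sahi, Higher correlation inequalities, \emph{Combinatorica} 28 (2008), 209--227.

\bibitem{Sh1} L. S. Shapley, On balanced sets and cores, \emph{Naval Res. Logist. Quart.} 14 (1967), 453--460.

\bibitem{Sh2} L. S. Shapley, Cores of convex games, \emph{Internat. J. Game Theory} 1 (1971), 11--26.

\end{thebibliography}

\end{document}
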